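\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Unfolding homeomorphisms of the Knaster continuum]{Unfolding the homeomorphisms of the universal Knaster continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer proved that the homeomorphism group of the universal Knaster continuum is the semidirect product of an extremely amenable Polish group and a discrete free abelian group of countably infinite rank. We give a short, self-contained proof. Homeomorphisms of the continuum are lifted to the real line, where one inequality for increasing functions yields both their degree and their approximation by interval homeomorphisms. Beyond elementary topology, the proof uses only Ramsey's theorem.
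\end{abstract}

\maketitle

\section{Introduction}

A Knaster continuum is an inverse limit of arcs with open bonding maps. The universal one, $K$, is obtained from tent maps whose degrees involve every prime infinitely often (see Section \ref{sec:background}). We study its group of homeomorphisms $\Homeo(K)$, with the topology of uniform convergence. A \emph{flow} of a topological group is a continuous action on a nonempty compact Hausdorff space, and the group is \emph{extremely amenable} if all of its flows have fixed points.

Our purpose is to give an elementary proof of the following theorem.

\begin{thm}[Iyer \cite{iyer}]\label{thm:intro}
There is an isomorphism of topological groups $\Homeo(K)\simeq U\rtimes F$, in which $U$ is Polish and extremely amenable and $F$ is a discrete free abelian group of countably infinite rank.
\end{thm}

Here $U\rtimes F$ carries the product topology. The theorem is proved in Section \ref{sec:main}, as Theorem \ref{thm:main}. As in \cite{iyer}, $F$ is the multiplicative group of positive rationals and $U$ is the group of homeomorphisms of degree one.

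The proof in \cite{iyer} builds $K$ from a projective Fra\"iss\'e limit and applies the Kechris--Pestov--Todorcevic correspondence \cite{kpt} to a second Fra\"iss\'e category. It takes the degree, and an approximation theorem for open maps, from D\k{e}bski \cite{debski}, and it takes the splitting from Eberhart, Fugate and Schumann \cite{efs}. The closest work to ours is a later paper of Iyer \cite[Section 3]{iyer2}. It shows, using the density theorem \cite[Theorem 4.7]{efs}, that an increasing union of copies of $\Homeo_+[0,1]$ is dense in $U$. Together with Pestov's theorem that $\Homeo_+[0,1]$ is extremely amenable \cite{pestov}, this gives a shorter route to Theorem \ref{thm:intro}. On that route the work lies in the results quoted from \cite{debski} and \cite{efs}.

We use the same copies of $\Homeo_+[0,1]$, but none of those results. The continuum $K$ contains a dense ray, so that a homeomorphism $h$ of $K$ is determined by an odd increasing homeomorphism $\tilde h$ of $\R$. The main tool is Lemma \ref{lem:unfold}: if two increasing homeomorphisms of $\R$ are close after $\R$ is folded onto $[0,1]$, then they were already close, up to an additive constant. Applied to two lifts, the lemma shows that the topology of $\Homeo(K)$ is that of uniform convergence on $\R$. Applied to a lift and its translates, it shows that $\tilde h(t)=qt+{}$(a nearly periodic function), with $q$ rational. The slope $q$ is the degree, the maps $t\mapsto qt$ give the splitting, and making the second term exactly periodic gives the density.

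This picture of $\Homeo(K)$ has precedents. Kwapisz \cite{kwapisz} described the homeomorphisms of solenoids and Knaster continua up to homotopy by comparing them with algebraic ones, and L\'opez-Hern\'andez \cite{lopez} studied periodic and limit periodic displacements on the universal solenoid. An estimate for tent maps related to Lemma \ref{lem:unfold} appears in \cite[Section 5.2]{iyer2}. What we contribute is the short argument for that lemma and the deduction of the whole structure from it. We also include a proof of Pestov's theorem, so no result on continua or on extreme amenability is assumed.

Section \ref{sec:background} fixes coordinates on $K$, and Section \ref{sec:lift} constructs the lifts. Section \ref{sec:degree} contains the key lemma and the definition of degree. Section \ref{sec:main} proves the main theorem and recovers two of its companions from \cite{iyer}.

\section{Background on the universal Knaster continuum}\label{sec:background}

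Let $\Q^\times$ be the discrete group of positive rationals under multiplication. It is free abelian on the primes. For $r,s\in\Q^\times$ write $r\mid s$, and call $s$ a \emph{multiple} of $r$, if $s/r$ is an integer. Any two elements of $\Q^\times$ have a common multiple. For $f:\R\to\R$ put $\norm{f}=\sup_t\abs{f(t)}\in[0,\infty]$.

For $r\in\Q^\times$ define the \emph{folding map}
\[w_r:\R\to[0,r],\qquad w_r(t)=\dist(t,2r\Z),\]
and put $w=w_1$. The map $w_r$ is even, $2r$-periodic, $1$-Lipschitz, and the identity on $[0,r]$. Moreover
\begin{equation}\label{eq:fold}
w_r\circ w_s=w_r\ \text{ if }r\mid s,\qquad\qquad w_{qr}(qt)=q\,w_r(t)\ \text{ for }q\in\Q^\times.
\end{equation}

The tent map of degree $d$ is the map $x\mapsto w(dx)$ of $[0,1]$. The \emph{universal Knaster continuum} is the inverse limit of tent maps of degrees $d_1,d_2,\ldots$, where each prime divides infinitely many $d_i$ (see \cite[Theorem 2.2]{lattice} and \cite[Section 3]{iyer2}). Stretch the $i$th interval to length $n_i=d_1\cdots d_i$. The bonding maps become $w_{n_i}:[0,n_{i+1}]\to[0,n_i]$, and every $r\in\Q^\times$ divides some $n_i$. Since an inverse limit can be computed on any cofinal set of indices,
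\[K=\Big\{x\in\prod_{r\in\Q^\times}[0,r]\ :\ w_r(x_s)=x_r\text{ whenever }r\mid s\Big\}.\]
For the same reason, a point of $K$ can be specified by its coordinates at the multiples of any one index.

As $K$ is compact and metrizable, $\Homeo(K)$ is a Polish group. Its topology is given by the pseudometrics
\[D_r(g,h)=\max_{x\in K}\abs{g(x)_r-h(x)_r}\qquad(r\in\Q^\times).\]

Define a continuous even map
\[\rho:\R\to K,\qquad \rho(t)_r=w_r(t),\]
and let $o=\rho(0)$. The map $\rho$ is injective on $[0,\infty)$, because $\rho(t)_r=t$ for $0\le t\le r$. Its image is dense, because $\rho(x_s)$ agrees with $x$ at every coordinate dividing $s$.

\section{Lifting homeomorphisms to the line}\label{sec:lift}

The two lemmas below are standard facts about Knaster continua, which we prove for completeness. A count like the one in the first proof is used in \cite[Proposition 2.3]{minc}.

\begin{lem}\label{lem:path}
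Every path $\gamma:[0,T]\to K$ with $\gamma(0)=o$ equals $\rho\circ\alpha$ for a unique continuous $\alpha:[0,T]\to[0,\infty)$.
\end{lem}

\begin{proof}
Write $\gamma_r$ for the coordinates of $\gamma$. Cut $[0,T]$ into finitely many closed intervals $J$, say $k$ of them, so short that $\gamma_1(J)\neq[0,1]$. For a positive integer $m$ we have $w\circ\gamma_m=\gamma_1$, so each interval $\gamma_m(J)$ has length less than $2$. Hence $\gamma_m\le n:=2k$ for all $m$. If $n\mid m$, it follows that $\gamma_m=w_n\circ\gamma_m=\gamma_n$, and so $\gamma_m=w_m\circ\gamma_n$. Thus $\gamma=\rho\circ\gamma_n$. Uniqueness holds because $\rho$ is injective on $[0,\infty)$.
\end{proof}

\begin{lem}\label{lem:endpoint}
Every homeomorphism of $K$ fixes $o$.
\end{lem}

\begin{proof}
We show that $o$ is the only point lying on no \emph{open arc}, that is, on no subspace homeomorphic to $(0,1)$. By Lemma \ref{lem:path}, the images of two nonconstant paths from $o$ both contain $\rho([0,a])$ for some $a>0$. So $o$ lies on no open arc.

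If $x\neq o$, choose $r$ with $x_r>0$ and put $s=2r$. Then $0<x_s<s$, since $w_r$ vanishes at $0$ and $s$. For each multiple $m$ of $s$ we therefore have $x_m\notin s\Z$. Let $J_m\subseteq[0,m]$ be the component of $\R\setminus s\Z$ containing $x_m$. When $s\mid m\mid m'$, the map $w_m$ carries $J_{m'}$ isometrically onto $J_m$. So $\varprojlim J_m$ is an open arc through $x$.
\end{proof}

\begin{prop}\label{prop:lift}
For each $h\in\Homeo(K)$ there is a unique odd increasing homeomorphism $\tilde h$ of $\R$ with $h\circ\rho=\rho\circ\tilde h$. The map $h\mapsto\tilde h$ is an injective homomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lem:endpoint}, Lemma \ref{lem:path} applies to $h\circ\rho$ on every interval $[0,T]$. This gives a unique continuous $\tilde h:[0,\infty)\to[0,\infty)$ with $h\circ\rho=\rho\circ\tilde h$. By uniqueness, $\widetilde{gh}=\tilde g\circ\tilde h$ and $\widetilde{\id}=\id$. So $\tilde h$ is a homeomorphism of $[0,\infty)$, and hence is increasing and fixes $0$. Extend it to an odd function; the identity $h\circ\rho=\rho\circ\tilde h$ persists because $\rho$ is even. Finally, $\tilde h$ determines $h$ because $\rho(\R)$ is dense.
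\end{proof}

We call $\tilde h$ the \emph{lift} of $h$.

\section{The degree of a homeomorphism}\label{sec:degree}

If $w\circ f$ is close to $w\circ g$, then at each point either $f-g$ or $f+g$ is close to $2\Z$. When $f$ and $g$ are increasing, the second alternative does no harm: $f+g$ soon moves away from $2\Z$, and meanwhile $f-g$ changes by no more than $f+g$ does.

\begin{lem}\label{lem:unfold}
Let $f,g$ be increasing homeomorphisms of $\R$ and let $0<\epsilon\le\frac12$. Suppose that $\abs{w(f(t))-w(g(t))}<\epsilon$ for all $t$. Then there is $c\in2\Z$ such that $\abs{f(t)-g(t)-c}<2\epsilon$ for all $t$.
\end{lem}

\begin{proof}
Put $a=f-g$ and $b=f+g$. Since $w(y)\equiv\pm y\pmod 2$ for all $y$, the number $w(f(s))-w(g(s))$ is congruent modulo $2$ to one of $\pm a(s),\pm b(s)$. So for every $s$,
\begin{equation}\label{eq:either}
w(a(s))<\epsilon\quad\text{or}\quad w(b(s))<\epsilon.
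\end{equation}
Fix $t$. As $b$ maps onto $\R$, there is $s$ with $\abs{b(s)-b(t)}\le\epsilon$ and $w(b(s))\ge\epsilon$. Then $w(a(s))<\epsilon$ by \eqref{eq:either}. The increments $f(s)-f(t)$ and $g(s)-g(t)$ have the same sign, so
\[\abs{a(s)-a(t)}\le\abs{b(s)-b(t)}\le\epsilon.\]
Hence $w(a(t))<2\epsilon\le1$ for all $t$. The continuous function $a$ thus avoids the odd integers, and so stays in one interval $(c-1,c+1)$ with $c\in2\Z$. There $\abs{a(t)-c}=w(a(t))<2\epsilon$.
\end{proof}

The first application identifies the topology.

\begin{prop}\label{prop:top}
A sequence $h_i$ converges to $h$ in $\Homeo(K)$ if and only if $\norm{\tilde h_i-\tilde h}\to0$.
\end{prop}

\begin{proof}
Since $\rho(\R)$ is dense, $D_r(g,h)=\norm{w_r\circ\tilde g-w_r\circ\tilde h}\le\norm{\tilde g-\tilde h}$ for every $r$. Conversely, if $D_1(g,h)<\epsilon\le\frac12$, then Lemma \ref{lem:unfold} gives $\norm{\tilde g-\tilde h}\le2\epsilon$. Here $c=0$, because both lifts fix $0$.
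\end{proof}

The second application produces the degree.

\begin{prop}\label{prop:deg}
For each $h\in\Homeo(K)$ there is $q\in\Q^\times$ such that $\tilde h(t)-qt$ is bounded. Moreover, for every $\epsilon>0$ there is a positive integer $n$ with
\begin{equation}\label{eq:ap}
\abs{\tilde h(t+2nk)-\tilde h(t)-2nkq}<\epsilon\qquad\text{for all }t\in\R,\ k\in\Z.
\end{equation}
\end{prop}

\begin{proof}
We may assume $\epsilon\le\frac12$. For positive integers $n$, the compact sets
\[\big\{(x,y)\in K^2\ :\ x_n=y_n,\ \abs{h(x)_1-h(y)_1}\ge\epsilon/2\big\}\]
decrease along divisibility and have empty intersection. Fix $n$ for which this set is empty. The points $\rho(t+2nk)$ and $\rho(t)$ have the same $n$th coordinate, so
\[\abs{w(\tilde h(t+2nk))-w(\tilde h(t))}<\epsilon/2.\]
For each $k\in\Z$, Lemma \ref{lem:unfold} now gives $c_k\in2\Z$ with
\[\abs{\tilde h(t+2nk)-\tilde h(t)-c_k}<\epsilon\qquad\text{for all }t.\]
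It follows that $\abs{c_{k+l}-c_k-c_l}<3\epsilon<2$, so $c_{k+l}=c_k+c_l$ and $c_k=kc_1$. This is \eqref{eq:ap} with the rational number $q=c_1/(2n)$.

The function $\tilde h(t)-qt$ is bounded on $[-n,n]$, and hence on $\R$ by \eqref{eq:ap}. This property determines $q$, so $q$ does not depend on $\epsilon$. It also shows that $q>0$, since $\tilde h(t)\to\infty$ as $t\to\infty$.
\end{proof}

Define the \emph{degree} of $h$ to be this number:
\[\deg(h)=q=\lim_{t\to\infty}\tilde h(t)/t.\]
The limit formula shows that $\deg:\Homeo(K)\to\Q^\times$ is a homomorphism. Its kernel
\[U=\{h\in\Homeo(K)\ :\ \norm{\tilde h-\id}<\infty\}\]
is a normal subgroup, and it is open by Proposition \ref{prop:top}. Hence it is also closed, and so Polish.

\begin{rmk}
Although we do not need this, $\deg$ agrees with D\k{e}bski's degree, so $U$ is the group $\Homeo^1(K)$ of \cite{iyer}. D\k{e}bski assigns to $h$ the ratio $d/n$, where $x\mapsto h(x)_1$ is closely approximated by $x\mapsto f(x_n)$ for an open map $f:[0,n]\to[0,1]$ with $f(0)=0$ and $d$ monotone pieces. For such an $f$ we have $f\circ w_n=w\circ\psi$, where $\psi$ is an odd increasing homeomorphism of $\R$ with $\psi(t+2n)=\psi(t)+2d$. If the approximation is within $\frac12$, then $\tilde h-\psi$ is bounded by Lemma \ref{lem:unfold}, and so $\deg(h)=d/n$.
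\end{rmk}

\section{The main theorem}\label{sec:main}

We now prove Theorem \ref{thm:intro} in the following form.

\begin{thm}\label{thm:main}
The Polish group $U$ is extremely amenable, and $\Homeo(K)\simeq U\rtimes\Q^\times$ as topological groups.
\end{thm}

\subsection{A dense union of interval groups}

For a positive integer $n$, let $H_n$ be the group of odd increasing homeomorphisms $\phi$ of $\R$ with $\phi(t+2n)=\phi(t)+2n$ for all $t$. Clearly $H_n\subseteq H_m$ if $n\mid m$. Each $\phi\in H_n$ fixes $n\Z$ pointwise, since $\phi(nk)=\phi(-nk)+2nk=2nk-\phi(nk)$. Restriction to $[0,n]$ is an isomorphism of $H_n$ onto the group $\Homeo_+[0,n]$ of increasing homeomorphisms of $[0,n]$, and it preserves the supremum distance.

If $\phi\in H_n$ and $n\mid m$, then $w_m\circ\phi=\phi\circ w_m$: both sides are even, are $2m$-periodic, and equal $\phi$ on $[0,m]$. So applying $\phi$ to the coordinates $x_m$ with $n\mid m$ defines a homeomorphism of $K$, whose lift is $\phi$. In this way we regard $H_n$ as a subgroup of $U$. By Proposition \ref{prop:top}, it is isomorphic to $\Homeo_+[0,1]$ as a topological group.

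\begin{prop}\label{prop:dense}
The union of the groups $H_n$ is dense in $U$.
\end{prop}

\begin{proof}
Let $h\in U$ and $\epsilon>0$, and take $n$ as in \eqref{eq:ap}, where now $q=1$. Putting $t=-n$ and $k=1$ gives $\abs{\tilde h(n)-n}<\epsilon/2$. Let $\phi$ be the element of $H_n$ with
\[\phi(t)=\frac{n}{\tilde h(n)}\,\tilde h(t)\qquad\text{for }\abs{t}\le n.\]
For such $t$ we have $\abs{\phi(t)-\tilde h(t)}\le\abs{n-\tilde h(n)}<\epsilon/2$. Since $\phi(t+2nk)=\phi(t)+2nk$, inequality \eqref{eq:ap} gives $\norm{\phi-\tilde h}\le3\epsilon/2$. Now apply Proposition \ref{prop:top}.
\end{proof}

\subsection{Fixed points}

The next theorem is due to Pestov, as is its derivation from Ramsey's theorem. We use Ramsey's theorem in this form: if the $k$-element subsets of an infinite set are colored with finitely many colors, then there are finite sets of every size all of whose $k$-element subsets have the same color.

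\begin{thm}[Pestov \cite{pestov}]\label{thm:pestov}
The group $H=\Homeo_+[0,1]$ is extremely amenable.
\end{thm}

\begin{proof}
Let $X$ be an $H$-flow. By compactness, and since continuous functions separate points, it suffices to prove the following. Given a continuous $f:X\to\R^d$, a finite set $E\subseteq H$ containing $\id$, and $\epsilon>0$, there is $x\in X$ with $\abs{f(gx)-f(x)}\le3\epsilon$ for all $g\in E$.

Choose a finite set $A\subseteq(0,1)$ so dense that $\abs{f(vy)-f(y)}<\epsilon$ for all $y\in X$ whenever $v\in H$ fixes $A$ pointwise. This is possible because $X$ is compact and such $v$ are uniformly close to $\id$. Fix $x_0\in X$, and partition $f(X)$ into finitely many pieces of diameter less than $\epsilon$. For each $B\subseteq(0,1)$ with $\abs{B}=\abs{A}$, choose $g_B\in H$ with $g_B(B)=A$, and color $B$ by the piece containing $f(g_Bx_0)$.

Let $C=\bigcup_{g\in E}g^{-1}(A)$. Ramsey's theorem gives $C'\subseteq(0,1)$ with $\abs{C'}=\abs{C}$, all of whose $\abs{A}$-element subsets have one color $P$. Take $u\in H$ with $u(C')=C$, and put $x=ux_0$. For $g\in E$, the set $B=(gu)^{-1}(A)$ is contained in $C'$, and $gug_B^{-1}$ fixes $A$ pointwise. So $f(gx)$ is within $\epsilon$ of $f(g_Bx_0)\in P$. As this holds for all $g\in E$, including $\id$, the point $x$ is as required.
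\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $X$ be a $U$-flow. By Theorem \ref{thm:pestov}, the fixed point sets of the groups $H_{n!}$ are nonempty. They are compact and decreasing, so they have a common point. The stabilizer of this point is closed and contains every $H_n$, so it is all of $U$ by Proposition \ref{prop:dense}. Thus $U$ is extremely amenable.

For $q\in\Q^\times$ and $x\in K$ put
\[\sigma_q(x)_r=q\,x_{r/q}.\]
By \eqref{eq:fold}, $\sigma_q$ is a continuous map of $K$ to itself, and $\sigma_q(\rho(t))=\rho(qt)$. Also $\sigma_p\sigma_q=\sigma_{pq}$ and $\sigma_1=\id$. So $q\mapsto\sigma_q$ is a homomorphism $\Q^\times\to\Homeo(K)$ with $\deg(\sigma_q)=q$. Consequently $(u,q)\mapsto u\sigma_q$ is a group isomorphism $U\rtimes\Q^\times\to\Homeo(K)$, where $q$ acts on $U$ by conjugation by $\sigma_q$. It maps each open set $U\times\{q\}$ homeomorphically onto the open coset $U\sigma_q$, so it is a homeomorphism.
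\end{proof}

\subsection{Two consequences}

Both of the following results were first proved in \cite{iyer}. A flow is \emph{minimal} if all its orbits are dense, and a minimal flow is \emph{universal} if it maps continuously and equivariantly onto every minimal flow of the group.

\begin{cor}
The universal minimal flow of $\Homeo(K)$ is that of $\Q^\times$, with $\Homeo(K)$ acting through $\deg$.
\end{cor}

\begin{proof}
In a flow of $\Homeo(K)$, the set of points fixed by $U$ is closed and nonempty, and it is invariant because $U$ is normal. So $U$ acts trivially on every minimal flow. The minimal flows of $\Homeo(K)$ are therefore exactly those of $\Homeo(K)/U\simeq\Q^\times$.
\end{proof}

\begin{prop}
The center of $\Homeo(K)$ is trivial. In particular, $\Homeo(K)$ is not isomorphic to $U\times\Q^\times$.
\end{prop}

\begin{proof}
Let $z$ be central. Then $\tilde z$ permutes the common fixed points of $H_1$ in $\R$, which are the integers. As $\tilde z$ is increasing and fixes $0$, it fixes $1$. Since $z$ commutes with each $\sigma_q$, we get $\tilde z(q)=q\tilde z(1)=q$ for all $q\in\Q^\times$. So $\tilde z=\id$.
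\end{proof}

\end{document}
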